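\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{xcolor}
\usepackage{hyperref}

\definecolor{lavender}{rgb}{0.4,0,1.0}
\newcommand{\dfn}[1]{\textcolor{lavender}{\emph{#1}}}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Biclosed Sets in Arithmetic Root Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
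In a Coxeter group of rank $3$, every biclosed set of roots is weakly separated from its complement by a hyperplane. We study this property in arbitrary rank for root systems that are stable under an arithmetic orthogonal group. This class includes the roots of the rank $3$ universal Coxeter group, of $E_{10}$, and of the K3 lattice. For indefinite signature $(p,q)$ with $p+q\geq 10$ and $p\neq 3$, we prove that every biclosed set has a weakly separating hyperplane if and only if $\min(p,q)\geq 3$. In that case the hyperplane is unique, and we deduce that the extended weak order is not a lattice for any choice of positive roots.
\end{abstract}

\maketitle

\section*{Introduction}

The positive systems of a finite root system can be described globally, as the sets cut out by generic half-spaces, or locally, by a condition on pairs of roots \cite[Chapter~VI, \S1.7]{Bourbaki}. For an infinite root system $\Phi$ with positive roots $\Phi^+$, the local description leads to the following notion. Call a set of roots \dfn{closed} if it contains each root that is a nonnegative combination of two of its members, and call $R\subseteq\Phi^+$ \dfn{biclosed} if both $R$ and $\Phi^+\setminus R$ are closed. Ordered by inclusion, the biclosed sets form Dyer's \dfn{extended weak order} \cite{Dyer}. A \dfn{weakly separating hyperplane} for $R$ is the kernel of a nonzero real linear form that is nonpositive on $R$ and nonnegative on $\Phi^+\setminus R$.

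Dyer conjectured that the extended weak order of a Coxeter group is a lattice, and much of the work on this conjecture compares the local and global descriptions. Barkley and Speyer classified the biclosed sets in affine type and proved the conjecture there \cite{BS1,BS2}. Barkley, Defant, Hersh, McCammond, McConville, and Speyer showed that every biclosed set has a weakly separating hyperplane, first for the universal Coxeter group $U_3$ \cite{U3} and then for all Coxeter groups of rank $3$ \cite{Rank3}, and they derived the lattice property from this. Their arguments take place in the hyperbolic plane. We know of no comparable result for an indefinite root system of higher rank.

The root system of $U_3$ is \emph{arithmetic}: it lies in an integral quadratic $\ZZ$-lattice $L$ and is stable under a subgroup of finite index in $O(L)$ (see Definition~\ref{def:arithmetic}). Arithmetic root systems exist in every indefinite signature. Among them are the real roots of the symmetrizable hyperbolic Kac--Moody algebras, the roots of the K3 lattice, and the vanishing cycles of many hypersurface singularities. We show that, for this class, the existence of separating hyperplanes is governed by the real rank $\min(p,q)$ of the orthogonal group.

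\begin{mainthm}\label{thm:main}
Let $\Phi$ be an arithmetic root system of signature $(p,q)$ with $q\geq1$, and let $\Phi^+$ be any positive system.
\begin{enumerate}
\item If the rational quadratic space $\alpha^\perp$ has Witt index at least $3$ for every root $\alpha$, then every biclosed set has a unique weakly separating hyperplane.
\item If $p+q\geq4$ and $\min(p,q)\leq2$, then some biclosed set has no weakly separating hyperplane.
\end{enumerate}
In particular, if $p+q\geq10$ and $p\neq3$, then every biclosed set has a weakly separating hyperplane if and only if $\min(p,q)\geq3$.
\end{mainthm}

Part (1) applies to the K3 lattice, which has signature $(19,3)$ in our convention. Part (2) applies to $E_{10}$, and to every symmetrizable hyperbolic Kac--Moody root system of rank at least $4$. It also applies in real rank $2$. Thus the threshold is one higher than in the usual rigidity theorems for arithmetic groups.

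As in \cite{U3,Rank3}, we color the roots red and blue and look for the hyperplane on the isotropic cone. In place of curves in a Cayley graph, we use affine spaces of roots. If $E$ is a totally isotropic subspace orthogonal to a root $\alpha$, then $\alpha+E$ contains a full grid of roots, and the coloring of this grid has a \emph{slope}, which is a linear form on $E$. When the Witt index is at least $3$, we prove that these slopes assemble into a linear form on $\alpha^\perp$. This form determines a projective line through $\alpha$. Reflections force generic pairs of these lines to meet, so the generic lines are concurrent, and their common point is dual to the desired hyperplane. For part (2), we bend a rational hyperplane through a small angle and use integrality to show that no triple of roots detects the bend.

Our second theorem concerns the order structure. In rank $3$, separating hyperplanes are used to construct joins. Here they are used to obstruct joins.

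\begin{mainthm}\label{thm:main2}
Let $\Phi$ satisfy the hypothesis of Theorem~\ref{thm:main}(1). For every positive system $\Phi^+$, the extended weak order on the biclosed subsets of $\Phi^+$ fails to be a lattice.
\end{mainthm}

The root systems in Theorem~\ref{thm:main2} have no basis of simple roots (Remark~\ref{rem:sharp}). The theorem therefore limits how far Dyer's conjecture can be extended, but it does not settle any case of the conjecture for Coxeter groups. We also note that Theorem~\ref{thm:main} leaves open the signatures with $p=3\leq q$, as well as some forms with $\min(p,q)\geq3$ and $p+q\leq9$.

The paper is arranged as follows. Section~\ref{sec:isotropic} collects facts about isotropic vectors, and Section~\ref{sec:roots} sets up arithmetic root systems and their positive systems. In Section~\ref{sec:slopes}, we define slope systems and show that they come from linear forms. Sections~\ref{sec:separating} and~\ref{sec:bent} prove the two parts of Theorem~\ref{thm:main}. Section~\ref{sec:joins} parametrizes the biclosed sets and proves Theorem~\ref{thm:main2}.

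\section{Isotropic Vectors}\label{sec:isotropic}

The facts in this section are elementary; see \cite[Chapter~IV]{Serre} for background. A \dfn{quadratic space} is a finite-dimensional $\QQ$-vector space $U$ with a symmetric bilinear form $\ip--$. The \dfn{norm} of $x$ is $Q(x)=\ip xx$. An \dfn{isotropic vector} is a nonzero vector of norm $0$, and an \dfn{isotropic subspace} is a subspace on which the bilinear form vanishes identically. The \dfn{Witt index} of a nondegenerate space is the largest dimension of an isotropic subspace. A \dfn{linear form} on $U$ is a $\QQ$-linear map $U\to\RR$, which we identify with its extension to $U_\RR=U\otimes\RR$. Independence of linear forms always means independence over $\RR$.

\begin{definition}[Charts]\label{def:chart}
Let $e$ be an isotropic vector in a nondegenerate space $U$. Choose an isotropic vector $e'$ with $\ip e{e'}=1$, and let $K=\{e,e'\}^\perp$. The \dfn{chart} at $e$ is the map
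\[
x(a)=e+a-\tfrac12Q(a)e'\qquad(a\in K).
\]
Its image is the set of isotropic vectors $x$ with $\ip x{e'}=1$.
\end{definition}

The space $K$ is nondegenerate, its Witt index is one less than that of $U$, and it is isometric to every complement of $\QQ e$ in $e^\perp$. For $a,d\in K$, put $d_a=d-\ip ad e'$. The map $d\mapsto d_a$ is an isometry from $K$ onto a complement of $\QQ x(a)$ in $x(a)^\perp$. When $d$ is isotropic, we have
\begin{equation}\label{eq:line}
x(a+td)=x(a)+t\,d_a\qquad(t\in\QQ),
\end{equation}
so these vectors form an affine line that spans an isotropic plane.

\begin{lemma}\label{lem:one}
Let $U$ be nondegenerate of Witt index at least $1$.
\begin{enumerate}
\item The isotropic vectors span $U$. If the Witt index is at least $2$ and $e$ is isotropic, then $e^\perp$ is also spanned by isotropic vectors.
\item If $\dim U\geq3$, then for any finite set of nonzero linear forms there is an isotropic vector at which none of them vanishes.
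\item A real-valued symmetric bilinear form $B$ such that $B(x,x)=0$ for all isotropic $x$ is a multiple of $\ip--$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors $e'$ and $x(a)$ span $U$. Applying this to $K$ and using $e^\perp=\QQ e\oplus K$ gives (1). If $K\neq0$ and $h$ is a nonzero linear form, then $h(x(a))$ is a nonzero polynomial in $a$, which gives (2). For (3), subtract a multiple of $\ip--$ so that $B(e,e')=0$. Then
\[
0=B(x(a),x(a))=2B(e,a)+B(a,a)-Q(a)B(a,e').
\]
The three terms have different degrees in $a$, so each vanishes, and $B=0$.
\end{proof}

Say that a set $S$ of isotropic vectors is \dfn{saturated} if, whenever $x,y\in S$ are orthogonal (possibly equal), $S$ contains all nonzero vectors of $\Span\{x,y\}$. These are the subspaces of the polar space of $U$. Part (3) of the next lemma is a version of the universality of the natural embedding of that polar space (compare \cite[Section~8]{Tits}).

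\begin{lemma}\label{lem:two}
Let $U$ be nondegenerate of Witt index at least $2$.
\begin{enumerate}
\item There is a finite set $D$ of isotropic vectors such that any saturated set containing $D$ contains all isotropic vectors.
\item Let $u,w$ be a basis of an isotropic plane. Any saturated set containing the isotropic vectors of $u^\perp\cup w^\perp$ contains all isotropic vectors.
\item A real-valued function $F$ on the isotropic vectors that is linear on every isotropic plane is the restriction of a linear form.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a chart. We first show that a saturated set $S$ containing every $x(a)$ contains every isotropic vector $y$. This is clear if $\ip y{e'}\neq0$. If $\ip y{e'}=0$ and $y\notin\QQ e'$, then Lemma~\ref{lem:one}(1) gives an isotropic $z\in y^\perp$ with $\ip z{e'}\neq0$, and $y=(y+z)-z\in S$. Finally, $e'=(e'+d)-d\in S$ for any isotropic $d\in K$.

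(1) Let $d_1,\ldots,d_m$ be a basis of $K$ consisting of isotropic vectors, and let $D$ consist of the vectors $x(\sum t_id_i)$ with all $t_i\in\{0,1\}$. Applying \eqref{eq:line} one coordinate at a time shows that a saturated set containing $D$ contains every $x(a)$.

(2) Let $y$ be isotropic and orthogonal to neither $u$ nor $w$. The vector $z=\ip wy u-\ip uy w$ is nonzero and orthogonal to $u$, so $z\notin\QQ y$. Hence there is an isotropic $y'\in y^\perp$ with $\ip z{y'}\neq0$. This says that $\ip u-$ and $\ip w-$ are independent on the isotropic plane $\Span\{y,y'\}$. That plane is therefore spanned by a vector of $u^\perp$ and a vector of $w^\perp$.

(3) By \eqref{eq:line}, the function $G(a)=F(x(a))$ is affine along every line of $K$ with isotropic direction. In particular, it is a polynomial in the coordinates given by $d_1,\ldots,d_m$. By Lemma~\ref{lem:one}(3), its Hessian at $a$ is $c(a)\ip--$ for some polynomial $c$. Symmetry of third derivatives gives $(\partial_uc)\,w=(\partial_wc)\,u$ for all $u,w\in K$. Since $\dim K\geq2$, the polynomial $c$ is constant. Thus $G$ is the sum of an affine function and a multiple of $Q$, so $G(a)=h(x(a))$ for a linear form $h$. The set on which $F=h$ is saturated and contains every $x(a)$.
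\end{proof}

\begin{lemma}\label{lem:dense}
Let $U$ be nondegenerate of Witt index at least $3$, and let $M$ be either $U$ or a rational hyperplane in $U$. Then $M$ is spanned by isotropic vectors. If $f,g$ are independent linear forms on $M$, then $f(\delta)>0>g(\delta)$ for some isotropic $\delta\in M$.
\end{lemma}

\begin{proof}
If $M$ is nondegenerate, then its Witt index is at least $2$; set $M_0=M$. Otherwise $M=e^\perp=\QQ e\oplus K$ for an isotropic $e$; set $M_0=K$, which again has Witt index at least $2$. The first claim follows from Lemma~\ref{lem:one}(1).

For the second claim, it suffices to find an isotropic plane on which $f,g$ are independent. Suppose that the alternating form $\omega=f\wedge g$ vanishes on all isotropic planes of $M$. Then $\omega(x,y)=0$ whenever $x,y$ are orthogonal isotropic vectors. Let $x,y\in M_0$ be isotropic with $\ip xy=1$, and choose a second such pair $x',y'\in M_0$ orthogonal to both. The vectors $x+x'$ and $y-y'$ are isotropic and orthogonal, and so are $x+y'$ and $y-x'$. Hence $\omega(x,y)=\omega(x',y')$ and $\omega(x,y)=\omega(y',x')$, so $\omega(x,y)=0$. It follows that $\omega=0$, a contradiction.
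\end{proof}

\section{Arithmetic Root Systems and Notions of Convexity}\label{sec:roots}

Let $V$ be a nondegenerate quadratic space whose form has $p$ positive and $q$ negative squares, and let $n=p+q$. For $\alpha$ of nonzero norm, let $r_\alpha(x)=x-\frac{2\ip\alpha x}{Q(\alpha)}\alpha$.

\begin{definition}[Arithmetic Root Systems]\label{def:arithmetic}
An \dfn{arithmetic root system} of signature $(p,q)$ is a nonempty set $\Phi\subseteq V$ of vectors of positive norm with the following properties.
\begin{enumerate}
\item For each $\alpha\in\Phi$, we have $r_\alpha\Phi=\Phi$ and $\Phi\cap\QQ\alpha=\{\pm\alpha\}$.
\item The norm is bounded on $\Phi$.
\item There is a $\ZZ$-lattice $L\supseteq\Phi$ spanning $V$, on which the form takes integer values, such that $\Phi$ is stable under a subgroup $\Gamma$ of finite index in $O(L)$.
\end{enumerate}
\end{definition}

\begin{remark}[Examples]\label{rem:examples}
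The vectors of norm $2$ in $L$ form an arithmetic root system whenever there are any. After reversing the sign of the form, this covers the $(-2)$-classes in the K3 lattice, and also those in the algebraic Mukai lattice of a projective K3 surface, where $q=2$. The roots of $U_3$ and the real roots of a symmetrizable hyperbolic Kac--Moody algebra are arithmetic because the Weyl group has finite covolume. By Ebeling \cite{Ebeling}, so are the vanishing cycles of an even-dimensional isolated hypersurface singularity that is not simple, parabolic, or hyperbolic, provided the intersection form is nondegenerate and its sign is chosen suitably.

If $M\subseteq V$ is a nondegenerate subspace containing a root, then $\Phi\cap M$ is arithmetic in $M$. Indeed, the elements of a suitable congruence subgroup of $O(L\cap M)$ extend by the identity on $M^\perp$ to elements of $O(L)$.
\end{remark}

Arithmeticity enters through the next two lemmas. The first uses Eichler's transvections \cite{Eichler}. The second identifies the limit roots in the sense of \cite{DHR}.

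\begin{lemma}\label{lem:grid}
If $\alpha\in\Phi$ and $E\subseteq\alpha^\perp$ is an isotropic subspace, then $\alpha+\Lambda\subseteq\Phi$ for some $\ZZ$-lattice $\Lambda$ spanning $E$.
\end{lemma}

\begin{proof}
For $\delta\in E$, the map
\[
T_\delta(x)=x+\ip x\alpha\delta-\ip x\delta\alpha-\tfrac12Q(\alpha)\ip x\delta\delta
\]
is an isometry, and $T_{k\delta}=T_\delta^k$. Hence $E$ has a basis $\delta_1,\ldots,\delta_r$ with every $T_{\delta_i}\in\Gamma$. The map $T_{\delta_i}$ acts on $\alpha+E$ as translation by $Q(\alpha)\delta_i$.
\end{proof}

\begin{lemma}\label{lem:limit}
If $n\geq3$ and $q\geq1$, then every isotropic vector of $V_\RR$ is a limit of positive multiples of roots.
\end{lemma}

\begin{proof}
The identity component $G$ of $O(p,q)$ is semisimple without compact factors, and $\Gamma\cap G$ has finite covolume in $G$ by the theorem of Borel and Harish-Chandra \cite{BHC}. By the Borel density theorem \cite{Borel}, no subgroup of finite index in $\Gamma$ fixes a nonzero vector, so $\Phi$ is infinite. Since $\Phi$ is discrete and has bounded norm, the lines $\RR\alpha$ accumulate on a nonempty closed $\Gamma$-stable set of isotropic lines. The space of all isotropic lines is the quotient of $G$ by a parabolic subgroup, and a discrete subgroup of finite covolume has only dense orbits on such a quotient \cite[Lemma~8.5]{Mostow}. The lemma follows because $\Phi=-\Phi$.
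\end{proof}

\begin{definition}[Positive Systems]
Let $\Psi$ be the intersection of $\Phi$ with a subspace. A \dfn{positive system} of $\Psi$ is a closed set $P$ with $\Psi=P\sqcup-P$. We color the roots of $P$ \textcolor{blue}{blue} and those of $-P$ \textcolor{red}{red}. A \dfn{supporting form} for a positive system $P$ of $\Phi$ is a nonzero linear form that is nonnegative on $P$.
\end{definition}

A set $P$ with $\Psi=P\sqcup-P$ is closed exactly when no three of its members satisfy a linear relation with positive coefficients. Consequently, if $h$ is a linear form and $P_0$ is a positive system of $\Psi\cap\ker h$, then
\begin{equation}\label{eq:lex}
\{\alpha\in\Psi:h(\alpha)>0\}\cup P_0
\end{equation}
is a positive system of $\Psi$. Every subspace of $V$ is the set of rational zeros of a real-valued linear form. In particular, positive systems exist.

The following translation is standard for Coxeter groups (compare \cite{Dyer}). It shows that Theorem~\ref{thm:main} does not depend on the choice of $\Phi^+$.

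\begin{lemma}\label{lem:translate}
Fix a positive system $\Phi^+$. The map $R\mapsto P_R=(\Phi^+\setminus R)\cup-R$ is a bijection from the biclosed subsets of $\Phi^+$ to the positive systems of $\Phi$. The weakly separating hyperplanes for $R$ are the kernels of the supporting forms for $P_R$.
\end{lemma}

\begin{proof}
The map is a bijection from the subsets of $\Phi^+$ to the sets $P$ with $\Phi=P\sqcup-P$. Three roots satisfying a positive relation cannot all lie in $\Phi^+$ or all lie in $-\Phi^+$. A positive relation among two roots of $\Phi^+\setminus R$ and one root of $-R$ is the same as a failure of $\Phi^+\setminus R$ to be closed. A positive relation among two roots of $-R$ and one root of $\Phi^+\setminus R$ is the same as a failure of $R$ to be closed. The last statement is immediate.
\end{proof}

\section{Slope Systems}\label{sec:slopes}

Throughout this section, $U$ is a nondegenerate quadratic space of Witt index at least $3$.

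\begin{definition}[Slope Systems]
A \dfn{slope system} on $U$ assigns a linear form $\lambda_E$ on $E$ to each nonzero isotropic subspace $E$, so that the following hold whenever $E'\subseteq E$.
\begin{itemize}
\item[(S1)] The restriction of $\lambda_E$ to $E'$ is a nonnegative multiple of $\lambda_{E'}$.
\item[(S2)] If $\lambda_{E'}\neq0$, then $\lambda_E\neq0$.
\end{itemize}
For an isotropic vector $x$, we write $\lambda_x$ for the number $\lambda_{\QQ x}(x)$.
\end{definition}

Our goal is the following statement. It is an ordered counterpart of the classical description of the hyperplanes of a polar space by linear forms (see \cite{CohenShult}).

\begin{proposition}\label{prop:slopes}
For every slope system on $U$ that is not identically zero, there is a nonzero linear form $f$ on $U$ such that $\lambda_z>0$ for every isotropic vector $z$ with $f(z)>0$.
\end{proposition}

Fix such a slope system. The multiple in (S1) may be zero, so one vector can be infinitely small compared with another. We must first find vectors of the largest order of magnitude. Say that $x\in E$ is \dfn{visible} in $E$ if $\lambda_E(x)\neq0$. By (S1), it is then visible in every subspace of $E$ that contains it, and $\lambda_x$ has the sign of $\lambda_E(x)$. An isotropic vector is \dfn{dominant} if it is visible in every isotropic subspace that contains it.

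\begin{lemma}\label{lem:visible}
Suppose $\lambda_x\neq0$, and let $K$ be a complement of $\QQ x$ in $x^\perp$. Let $S$ be the set of isotropic $y\in K$ such that $x$ is visible in $\Span\{x,y\}$. Then $S$ is saturated. If $S$ contains all isotropic vectors of $K$, then $x$ is dominant.
\end{lemma}

\begin{proof}
Both claims follow once we show that $x$ is visible in $E=\Span\{x,y_1,\ldots,y_k\}$ whenever $y_1,\ldots,y_k\in S$ are pairwise orthogonal. We have $\lambda_E\neq0$ by (S2). If $\lambda_E(x)=0$, then $\lambda_E(y_i)\neq0$ for some $i$. The restriction of $\lambda_E$ to $\Span\{x,y_i\}$ is then a positive multiple of $\lambda_{\Span\{x,y_i\}}$, which does not vanish at $x$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:dominant}
Some isotropic plane is spanned by two dominant vectors.
\end{lemma}

\begin{proof}
Choose an isotropic vector $e$ with $\lambda_e\neq0$, and use the chart at $e$. Let $d_1,\ldots,d_m$ be a finite set as in Lemma~\ref{lem:two}(1) for the space $K$. Fix $N>4m$, choose $t_1,\ldots,t_m\in\{1,\ldots,N\}$ uniformly and independently, and put $a=\sum t_id_i$.

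Let $E$ be the plane spanned by a line \eqref{eq:line}. If some point $y$ of this line has $\lambda_y\neq0$, then $\lambda_E\neq0$, so all but at most one of the points of the line are visible in $E$. We use this observation twice. First, start at $e=x(0)$ and add the vectors $t_id_i$ one at a time. This shows that $\lambda_{x(a)}=0$ with probability at most $m/N$. Second, fix $i$ and condition on all $t_j$ with $j\neq i$. This shows that the probability that $\lambda_{x(a)}\neq0$ while $x(a)$ is not visible in $\Span\{x(a),(d_i)_a\}$ is at most $1/N$.

By Lemma~\ref{lem:visible} and the choice of the $d_i$, the vector $x(a)$ is dominant with probability at least $1-2m/N>1/2$. Hence two tuples that differ only in $t_1$ both give dominant vectors. By \eqref{eq:line}, these vectors span an isotropic plane.
\end{proof}

\begin{lemma}\label{lem:local}
If $x$ is dominant, then there is a linear form $f_x$ on $x^\perp$ whose restriction to every isotropic subspace $E\ni x$ is a positive multiple of $\lambda_E$.
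\end{lemma}

\begin{proof}
Rescale each $\lambda_E$ with $x\in E$ by a positive number so that it takes the value $\lambda_x$ at $x$. By (S1), the rescaled forms are compatible with restriction. Let $K$ be a complement of $\QQ x$ in $x^\perp$. The rescaled forms define a function on the isotropic vectors of $K$ that is linear on every isotropic plane. It extends linearly to $K$ by Lemma~\ref{lem:two}(3). Extend it to $x^\perp$ by setting $f_x(x)=\lambda_x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slopes}]
If $x,x'$ is a basis of an isotropic plane, then the isotropic subspaces containing this plane span $x^\perp\cap x'^\perp$. This follows from Lemma~\ref{lem:one}(1), applied to a complement of $\QQ x$ in $x^\perp$ that contains $x'$.

Now let $x,x'$ be dominant, as in Lemma~\ref{lem:dominant}. Rescale $f_{x'}$ by a positive number so that it agrees with $f_x$ on $\Span\{x,x'\}$. The two forms then agree on every isotropic subspace containing this plane, and hence on $x^\perp\cap x'^\perp$. They therefore have a common extension $f$ to $x^\perp+x'^\perp=U$. Call an isotropic vector $y$ \emph{good} if $f(y)\neq0$ and $f|_E$ is a positive multiple of $\lambda_E$ for every isotropic subspace $E\ni y$. Both $x$ and $x'$ are good.

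\smallskip
\noindent\textbf{Step 1:} \emph{If $u,w,y$ is a basis of an isotropic subspace, $u$ and $w$ are good, and $f(y)\neq0$, then $y$ is good.}

On every isotropic subspace $E$ that contains $y$ and one of $u,w$, the form $f$ is a positive multiple of $\lambda_E$, so $y$ is visible in $E$. Choose a complement $K$ of $\QQ y$ in $y^\perp$ containing $u$ and $w$. Lemmas~\ref{lem:visible} and~\ref{lem:two}(2) show that $y$ is dominant. After a positive rescaling, $f_y(y)=f(y)$. Then $f_y=f$ on all the subspaces $E$ above, and hence on $y^\perp\cap u^\perp$ and $y^\perp\cap w^\perp$. These are distinct hyperplanes of $y^\perp$, so $f_y=f$ on $y^\perp$.

\smallskip
\noindent\textbf{Step 2:} \emph{Every isotropic $y\in x^\perp\cup x'^\perp$ with $f(y)\neq0$ is good.}

By symmetry, we may assume $y\in x^\perp\setminus\QQ x$. The space $x^\perp/\QQ x$ has Witt index at least $2$, so it contains an isotropic vector that is orthogonal to the images of $x'$ and $y$ and proportional to neither. (If the images are orthogonal, choose it in an isotropic plane containing both. Otherwise, choose it in their orthogonal complement.) Since $f(x)\neq0$, this vector has a lift $w\in x^\perp$ with $f(w)\neq0$. Step~1 applied to $x,x',w$ shows that $w$ is good. Step~1 applied to $x,w,y$ then shows that $y$ is good.

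\smallskip
\noindent\textbf{Step 3:} \emph{Every isotropic $z$ with $f(z)>0$ is orthogonal to a good vector $y$.}

We may assume that $z$ is orthogonal to neither $x$ nor $x'$. Then $z^\perp\cap x^\perp$ and $z^\perp\cap x'^\perp$ are distinct hyperplanes of $z^\perp$, and each is spanned by isotropic vectors. Since $z\in z^\perp$ and $f(z)\neq0$, one of them contains an isotropic vector $y$ with $f(y)\neq0$. This vector is good by Step~2.

\smallskip
Finally, for $z$ and $y$ as in Step~3, the form $\lambda_{\Span\{y,z\}}$ is positive at $z$. Hence $\lambda_z>0$.
\end{proof}

\section{Separating Hyperplanes and Biclosed Sets}\label{sec:separating}

In this section we prove Theorem~\ref{thm:main}(1). Assume that $\alpha^\perp$ has Witt index at least $3$ for every root $\alpha$, and fix a positive system $P$. We begin by attaching a slope to each grid of roots.

\begin{lemma}\label{lem:halfspace}
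Let $\Lambda$ be a free abelian group of finite rank. Let $\varepsilon\colon\Lambda\to\{\pm1\}$ be a nonconstant function such that $k\mapsto\varepsilon(x+kv)$ is monotone on $\ZZ$ for all $x,v\in\Lambda$. Then there is a nonzero homomorphism $\lambda\colon\Lambda\to\RR$ such that $\varepsilon(x)$ is the sign of $\lambda(x)$ whenever $|\lambda(x)|$ is sufficiently large.
\end{lemma}

\begin{proof}
Suppose that $\varepsilon(x+kv)$ changes from $-1$ to $1$ as $k$ increases, while $\varepsilon(y+kv)$ changes from $1$ to $-1$. For every $k$, the points $x+2kv$, $y+kv$, $2y-x$ form an arithmetic progression. Taking $k\gg0$ gives $\varepsilon(2y-x)=-1$, and taking $k\ll0$ gives $\varepsilon(2y-x)=1$. This is absurd. Hence the monoid
\[
C=\{v\in\Lambda:\varepsilon(x+v)\geq\varepsilon(x)\text{ for all }x\in\Lambda\}
\]
satisfies $C\cup-C=\Lambda$. The rest is the usual argument for orderings of $\ZZ^r$. If $kv\in C$ for some $k\geq1$, then $v\in C$; otherwise $-v\in C$, and $v=kv+(k-1)(-v)\in C$ after all. Since $C\neq\Lambda$, the real cone spanned by $C$ is therefore not all of $\Lambda\otimes\RR$. Choose a nonzero $\lambda$ that is nonnegative on $C$. Every $v$ with $\lambda(v)>0$ lies in $C$, so $\lambda(x)>\lambda(y)$ implies $\varepsilon(x)\geq\varepsilon(y)$. Since $\varepsilon$ takes both values, the claim follows.
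\end{proof}

\begin{definition}[Flat Roots and Rising Vectors]
A root $\gamma$ is \dfn{flat} if every root of the form $\gamma+\delta$, with $\delta\in\gamma^\perp$ isotropic, has the same color as $\gamma$. An isotropic vector $\delta\in\gamma^\perp$ \dfn{rises} at $\gamma$ if $\gamma+k\delta$ is a blue root and $\gamma-k\delta$ is a red root for all sufficiently divisible positive integers $k$.
\end{definition}

Both notions are unchanged when $\gamma$ is replaced by $-\gamma$. The second is also unchanged when $\delta$ is multiplied by a positive rational number.

\begin{lemma}\label{lem:fgamma}
If $\gamma$ is not flat, then there is a nonzero linear form $f_\gamma$ on $\gamma^\perp$ such that every isotropic $\delta\in\gamma^\perp$ with $f_\gamma(\delta)>0$ rises at $\gamma$.
\end{lemma}

\begin{proof}
For each nonzero isotropic subspace $E\subseteq\gamma^\perp$, choose $\Lambda_E$ as in Lemma~\ref{lem:grid}. Let $\varepsilon(x)$ be $1$ if $\gamma+x$ is blue and $-1$ if it is red. Since $P$ and $-P$ are closed, $\varepsilon$ is monotone along arithmetic progressions in $\Lambda_E$. Set $\lambda_E=0$ if $\varepsilon$ is constant on $\Lambda_E$, and otherwise take $\lambda_E$ from Lemma~\ref{lem:halfspace}.

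Let $E'\subseteq E$, and note that $\Lambda'=\Lambda_E\cap\Lambda_{E'}$ spans $E'$. If $\lambda_{E'}\neq0$, then $\varepsilon$ is nonconstant on $\Lambda'$, so $\lambda_E\neq0$. If $\lambda_E|_{E'}\neq0$, then likewise $\lambda_{E'}\neq0$. In that case these two forms never take opposite signs on $\Lambda'$, so they are positive multiples of each other. Thus we have a slope system on $\gamma^\perp$.

If $\lambda_{\QQ\delta}=0$, then every root on the line $\gamma+\QQ\delta$ lies between two roots with the color of $\gamma$, and so has that color. Since $\gamma$ is not flat, the slope system is not identically zero. Now apply Proposition~\ref{prop:slopes}, noting that $\delta$ rises at $\gamma$ when $\lambda_\delta>0$.
\end{proof}

\begin{lemma}\label{lem:generic}
The roots that are not flat are not contained in any finite union of proper subspaces of $V_\RR$.
\end{lemma}

\begin{proof}
Suppose first that all roots are flat, and let $\alpha$ be blue. Choose isotropic $\delta_1,\delta_2\in\alpha^\perp$ with $\alpha+\ZZ\delta_i\subseteq\Phi$ and $\ip{\delta_1}{\delta_2}<-Q(\alpha)$. The roots $\gamma_i=\alpha+\delta_i$ are blue and $\ip{\gamma_1}{\gamma_2}<0$, so $r_{\gamma_1}\gamma_2$ is blue. On the other hand, $r_{\gamma_1}\alpha=-(\alpha+2\delta_1)$ is red and flat, so $r_{\gamma_1}\gamma_2=r_{\gamma_1}\alpha+r_{\gamma_1}\delta_2$ is red. This contradiction shows that some root $\gamma$ is not flat.

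Let $h_1,\ldots,h_r$ be nonzero linear forms on $V$. By Lemma~\ref{lem:one}(2), there is an isotropic $\delta\in\gamma^\perp$ such that $f_\gamma(\delta)>0$ and such that $h_i(\delta)\neq0$ for every $h_i$ that is nonzero on $\gamma^\perp$. The remaining $h_i$ are nonzero at $\gamma$. For sufficiently divisible $k$, no $h_i$ vanishes at the root $\gamma+k\delta$. This root is not flat, because $\gamma-k\delta$ has the other color.
\end{proof}

The next lemma lets us compare the forms attached to different roots.

\begin{lemma}\label{lem:compare}
Let $\gamma,\gamma'$ be roots that are not orthogonal, and let $\delta$ be an isotropic vector orthogonal to both. If $\delta$ rises at $\gamma$, then $-\delta$ does not rise at $\gamma'$.
\end{lemma}

\begin{proof}
We may assume $\ip\gamma{\gamma'}<0$, so that $\beta=r_{\gamma'}\gamma=\gamma+c\gamma'$ with $c$ a positive rational number. For either choice of sign,
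\[
\pm\beta=(\pm\gamma+ck\delta)+c(\pm\gamma'-k\delta).
\]
If $-\delta$ rose at $\gamma'$, then the vectors in parentheses would be blue roots for sufficiently divisible $k$. Both $\beta$ and $-\beta$ would then be blue.
\end{proof}

\begin{proposition}\label{prop:glue}
There are a nonzero linear form $f$ on $V$ and a finite union $Z$ of proper subspaces of $V_\RR$ with the following property. If a root $\gamma\notin Z$ is not flat, then every isotropic $\delta\in\gamma^\perp$ with $f(\delta)>0$ rises at $\gamma$.
\end{proposition}

\begin{proof}
In this proof, we consider only roots that are not flat. Write $f_\gamma=\ip{v_\gamma}-$ with $v_\gamma\in(\gamma^\perp)_\RR$, and let $\Pi_\gamma$ be the real plane spanned by $\gamma$ and $v_\gamma$. Suppose that $\gamma,\gamma'$ are independent and not orthogonal. By Lemmas~\ref{lem:dense} and~\ref{lem:compare}, the forms $f_\gamma$ and $f_{\gamma'}$ are dependent on $\gamma^\perp\cap\gamma'^\perp$. Equivalently, the vectors $\gamma,\gamma',v_\gamma,v_{\gamma'}$ are dependent. Thus $\Pi_\gamma\cap\Pi_{\gamma'}\neq0$.

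Using Lemma~\ref{lem:generic}, choose $\gamma_1$, and then choose $\gamma_2\notin\Pi_{\gamma_1}\cup\gamma_1^\perp$. The planes $\Pi_{\gamma_1},\Pi_{\gamma_2}$ meet in a line $\RR v$ and span a $3$-dimensional space $T$. Let $f=\ip v-$, and let $Z$ be the union of $T$ and the hyperplanes orthogonal to $\gamma_1$ and $\gamma_2$. For $\gamma\notin Z$, the space $\Pi_\gamma\cap T$ has dimension at most $1$ and meets both $\Pi_{\gamma_1}$ and $\Pi_{\gamma_2}$ nontrivially. It therefore equals $\RR v$. Hence $\Pi_\gamma$ is spanned by $\gamma$ and $v$, and
\[
f_\gamma=c_\gamma\,f|_{\gamma^\perp}\qquad\text{for some }c_\gamma\neq0.
\]

It remains to show that all $c_\gamma$ have the same sign, since we may then replace $f$ by $-f$ if necessary. Given $\gamma,\gamma'\notin Z$, choose $\gamma''\notin Z\cup\Pi_\gamma\cup\Pi_{\gamma'}\cup\gamma^\perp\cup\gamma'^\perp$. The vectors $v,\gamma,\gamma''$ are independent, so $f$ is nonzero on $\gamma^\perp\cap\gamma''^\perp$. By Lemma~\ref{lem:dense}, it is nonzero at some isotropic vector of this space. Lemma~\ref{lem:compare} now gives $c_\gamma c_{\gamma''}>0$. In the same way, $c_{\gamma'}c_{\gamma''}>0$.
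\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $f=\ip v-$ and $Z$ be as in Proposition~\ref{prop:glue}. By Lemma~\ref{lem:translate}, it suffices to show that $f$ is a supporting form for $P$ and that every supporting form is a multiple of $f$.

Suppose that $\beta$ is blue and $f(\beta)<0$. Choose a root $\gamma$ that is not flat and lies outside $Z\cup r_\beta Z\cup\Span_\RR\{\beta,v\}$. Replacing $\gamma$ by $-\gamma$ if necessary, we may assume that $r_\beta\gamma$ is blue. There is an isotropic $\delta\in\gamma^\perp$ with
\[
f(\delta)<0<f(r_\beta\delta).
\]
Indeed, if $v\notin\RR\beta$, then $f$ and $f\circ r_\beta$ are independent on $\gamma^\perp$, and Lemma~\ref{lem:dense} applies. If $v\in\RR\beta$, then $f\circ r_\beta=-f$, and $f$ is nonzero on $\gamma^\perp$. Since $f(\beta)<0$, the displayed inequalities force $\ip\beta\delta>0$.

For sufficiently divisible $k$, the root $\eta=\gamma+k\delta$ is red and satisfies $\ip\beta\eta>0$. Moreover, $r_\beta\eta=r_\beta\gamma+k\,r_\beta\delta$ is blue. This holds by definition if $r_\beta\gamma$ is flat, and by Proposition~\ref{prop:glue} otherwise. But
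\[
\eta=r_\beta\eta+\frac{2\ip\beta\eta}{Q(\beta)}\beta
\]
is then a positive combination of two blue roots, a contradiction. Hence $f$ is a supporting form.

Let $h$ be a linear form independent of $f$. By Lemma~\ref{lem:generic}, there is a root $\gamma\notin Z$, not flat, such that $f$ and $h$ are independent on $\gamma^\perp$. Choose an isotropic $\delta\in\gamma^\perp$ with $f(\delta)>0>h(\delta)$. For sufficiently divisible $k$, the form $h$ is negative at the blue root $\gamma+k\delta$. Thus $h$ is not a supporting form.
\end{proof}

\section{When is there no separating hyperplane?}\label{sec:bent}

We now assume that $n\geq4$ and $\min(p,q)\in\{1,2\}$, and we construct a positive system with no supporting form. The shape of the construction is suggested by the bending of totally geodesic hypersurfaces in hyperbolic and anti-de Sitter geometry \cite{JohnsonMillson,Mess}, although we use no results from that theory.

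We treat two cases in parallel. In \textbf{Case 1}, we have $q\leq2$, and we set $B=\ip--$. In \textbf{Case~2}, we have $p\leq2<q$, and we set $B=-\ip--$. In both cases, $B$ has one or two negative squares. Choose orthogonal vectors $a,b\in L$ such that $\mu=B(b,b)$ is positive, and such that $B(a,a)$ is positive if $B$ has one negative square and negative if it has two. On $Y=\{a,b\}^\perp$, the form $B$ then has signature $(n-3,1)$. The vectors $w\in Y_\RR$ with $B(w,w)<0$ make up two opposite open convex cones, which we call the \dfn{future} and the \dfn{past}. Any two future vectors have negative $B$-product.

Let $m$ be the largest norm of a root, fix an integer $k>2m\mu$, and define
\[
f=B(a,-),\qquad \rho=B(b,-),\qquad g=f+\rho/k.
\]
On roots, $f$ takes values in $\ZZ$ and $g$ takes values in $\frac1k\ZZ$. The \dfn{wedge} is the set on which $fg\leq0$. There we have
\begin{equation}\label{eq:wedge}
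|\rho|=k\bigl(|f|+|g|\bigr).
\end{equation}
Write $x_Y$ for the orthogonal projection of $x$ to $Y_\RR$. Then
\begin{equation}\label{eq:split}
B(x,y)=\frac{f(x)f(y)}{B(a,a)}+\frac{\rho(x)\rho(y)}{\mu}+B(x_Y,y_Y).
\end{equation}
If $x$ and $y$ lie in the wedge, then the first term on the right is at most half of the second in absolute value, because $|B(a,a)|\geq1$ and $k^2\geq2\mu$.

Let $X$ be the set of roots with $fg<0$ in Case 1, and the set of roots with $fg\leq0$ in Case 2.

\begin{lemma}\label{lem:future}
For $x\in X$, the vector $x_Y$ is future or past. If $x,y\in X$ have future projections and $\rho(x)\rho(y)<0$, then $B(x,y)\leq-|\rho(x)\rho(y)|/(2\mu)$.
\end{lemma}

\begin{proof}
By \eqref{eq:split}, we have $B(x_Y,x_Y)\leq B(x,x)-\rho(x)^2/(2\mu)$. In Case 2, this is negative because $B(x,x)<0$. In Case 1, we have $|\rho(x)|\geq k$ by \eqref{eq:wedge}, so it is at most $m-k^2/(2\mu)<0$. The second statement follows from \eqref{eq:split} and the inequality $B(x_Y,y_Y)<0$.
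\end{proof}

\begin{definition}[The Bent System]
In Case 1, let $P_0$ be any positive system of $\Phi\cap Y$. In Case~2, let $P_0=\varnothing$. The \dfn{bent system} is
\[
P=\{x\in X:x_Y\text{ is future}\}\ \cup\ \{x\in\Phi\setminus X:f(x)+g(x)>0\}\ \cup\ P_0.
\]
\end{definition}

\begin{proposition}\label{prop:bent}
The bent system is a positive system.
\end{proposition}

\begin{proof}
By construction, $\Phi=P\sqcup-P$, and both $f$ and $g$ are nonnegative on $P\setminus X$. Suppose that three roots of $P$ satisfy a positive relation. They cannot all lie in $X$, since a positive combination of future vectors is nonzero. So we can write the relation as
\[
u=sx+ty,\qquad s,t>0,\quad x,y\in P,\quad -u\in P\setminus X.
\]
In particular, $f(u)\leq0$ and $g(u)\leq0$.

\textbf{Case 1:} If $f$ were nonnegative at both $x$ and $y$, then it would vanish at $x$, $y$, and $u$. None of these roots would lie in $X$, so $g$ would vanish at them too, and we would have a positive relation in $P_0$. The same argument applies with $f$ and $g$ exchanged. After relabeling, we therefore have $x,y\in X$ with $f(x)>0>g(x)$ and $g(y)>0>f(y)$. Hence $\rho(x)\leq-k$ and $\rho(y)\geq k$. Integrality and \eqref{eq:wedge} give
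\[
s\leq s\,f(x)\leq t\,|f(y)|\leq t\,|\rho(y)|,\qquad
t\leq kt\,g(y)\leq ks\,|g(x)|\leq s\,|\rho(x)|.
\]
By Lemma~\ref{lem:future},
\[
Q(u)\leq m(s^2+t^2)-\frac{st\,|\rho(x)\rho(y)|}{\mu}\leq st\,|\rho(x)\rho(y)|\left(\frac{2m}k-\frac1\mu\right)<0.
\]
This is impossible because $u$ is a root.

\textbf{Case 2:} Here $f(u)\leq-1$ and $g(u)\leq-1/k$. After relabeling, we have $x,y\in X$ with $f(x)\geq0>g(x)$ and $g(y)\geq0>f(y)$. Hence $\rho(x)<0<\rho(y)$. We also have $t\,|f(y)|\geq1$ and $s\,|g(x)|\geq1/k$, so $st\,|\rho(x)\rho(y)|\geq k$ by \eqref{eq:wedge}. Since $B(x,x)$ and $B(y,y)$ are negative, Lemma~\ref{lem:future} gives
\[
-Q(u)=B(u,u)\leq2st\,B(x,y)\leq-k/\mu<-m.
\]
This contradicts the definition of $m$.
\end{proof}

\begin{proposition}\label{prop:nosupport}
The bent system has no supporting form.
\end{proposition}

\begin{proof}
Let $w\in Y_\RR$ satisfy $B(w,w)=-\mu$. The vector $y=b+w$ is isotropic, and $f(y)=0<g(y)$. The form $f$ is nonzero on the tangent space $y^\perp$ of the isotropic cone, so there are real isotropic vectors $y'$ arbitrarily close to $y$ with $f(y')$ of either sign. By Lemma~\ref{lem:limit}, each such $y'$ is a limit of positive multiples of roots. If $f(y')>0$, then these roots are eventually blue. If $f(y')<0$, then they eventually lie in $X$, and they are blue or red according as $w$ is future or past.

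Suppose that $h$ is a supporting form. The previous paragraph shows that $h(b+w)=0$ for every past $w$ with $B(w,w)=-\mu$. Since $\dim Y\geq2$, these vectors $b+w$ span $\RR b\oplus Y_\RR=\ker f$. Thus $h$ is a nonzero multiple of $f$. Taking $w$ to be future instead, we see that $f$ takes both signs on blue roots. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) was proved in Section~\ref{sec:separating}. Part (2) follows from Lemma~\ref{lem:translate} and Propositions~\ref{prop:bent} and~\ref{prop:nosupport}. For the last statement, it remains to consider $n\geq10$, $p\geq4$, and $q\geq3$. Then $\alpha^\perp$ has signature $(p-1,q)$ and dimension at least $9$. Meyer's theorem states that an indefinite rational quadratic space of dimension at least $5$ has an isotropic vector \cite[Chapter~IV, \S3.2]{Serre}. Applying it three times, and splitting off a hyperbolic plane each time, shows that $\alpha^\perp$ has Witt index at least $3$.
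\end{proof}

\begin{remark}
The hypothesis $n\geq4$ is needed for the spanning statement in the proof of Proposition~\ref{prop:nosupport}. It cannot be dropped from Theorem~\ref{thm:main}(2), as the result of \cite{U3} for $U_3$ shows.
\end{remark}

\section{Parametrization and the Join Operation}\label{sec:joins}

In this section, $\Phi$ again satisfies the hypothesis of Theorem~\ref{thm:main}(1). Combining that theorem with \eqref{eq:lex} and Lemma~\ref{lem:translate} gives the following analogue of the parametrization in \cite[Section~7]{U3}.

\begin{corollary}\label{cor:param}
The biclosed subsets of $\Phi^+$ are in bijection with the pairs $(\mathcal H,P_0)$, where $\mathcal H$ is an open linear half-space of $V_\RR$ and $P_0$ is a positive system of $\Phi\cap\partial\mathcal H$. The pair $(\mathcal H,P_0)$ corresponds to the biclosed set $\Phi^+\setminus(\mathcal H\cup P_0)$.
\end{corollary}

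\begin{remark}\label{rem:sharp}
If $\Phi$ had a basis of simple roots, then the corresponding positive system would have an open cone of supporting forms. The uniqueness in Theorem~\ref{thm:main}(1) rules this out.

Corollary~\ref{cor:param} cannot be iterated to show that every positive system is lexicographic, which is the stronger form of separability studied in \cite{HohlwegLabbe,BS1,U3}. Indeed, choose a nondegenerate indefinite subspace $M\subseteq V$ of dimension $4$ that contains a root. A bent system of $\Phi\cap M$ has no supporting form on $M$, and it extends to a positive system of $\Phi$ by \eqref{eq:lex}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
By Theorem~\ref{thm:main}(1), the positive system $\Phi^+$ has a supporting form $f$. Since $\Phi$ spans $V$ (Lemma~\ref{lem:generic}), there is a root $\alpha$ with $f(\alpha)>0$. Since $q\geq3$, the real kernel of $f$ contains a negative definite plane. Let $N$ be a rational plane sufficiently close to this one, and let $M=\QQ\alpha\oplus N$. Then $M$ has signature $(1,2)$, and the kernel of $f$ on $M_\RR$ is negative definite.

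It follows that
\[
\DD=\{x\in M_\RR:f(x)=1,\ Q(x)\geq0\}
\]
is a closed disk bounded by an ellipse. Every root $\beta$ in $\Psi^+=\Phi^+\cap M$ has $f(\beta)>0$, and its rescaling $\wh\beta=\beta/f(\beta)$ lies in $\DD$. By Remark~\ref{rem:examples} and Lemma~\ref{lem:limit}, the rescaled roots accumulate at every point of $\partial\DD$.

The isometry $\sigma=-r_\alpha$ of $M$ fixes $\alpha$, so it preserves the cone over $\DD$ and permutes $\Psi^+$. It induces a continuous involution of $\DD$ with no fixed point on $\partial\DD$. For $\beta\in\Psi^+$, the vector $\beta+\sigma\beta$ is a multiple of $\alpha$, and applying $f$ shows that it is a positive multiple.

Choose $x,y\in\partial\DD$ so that $x,\sigma x,y,\sigma y$ are distinct. Cut off pairwise disjoint neighborhoods $C_1,C_2,C_3,C_4$ of these four points by chords of $\DD$, and let $S_i=\{\beta\in\Psi^+:\wh\beta\in C_i\}$. Both $C_i$ and $\DD\setminus C_i$ are convex, so $S_i$ and $\Psi^+\setminus S_i$ are closed. Choose a linear form $h$ on $V$ whose set of rational zeros is $M$, and let $H=\{\beta\in\Phi^+:h(\beta)<0\}$. The four sets
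\[
R_1=H\cup S_1,\qquad R_2=H\cup S_2,\qquad R_3=H\cup(\Psi^+\setminus S_3),\qquad R_4=H\cup(\Psi^+\setminus S_4)
\]
are biclosed, and $R_1\cup R_2\subseteq R_3\cap R_4$.

Suppose that $R_1$ and $R_2$ have a join $R$. Then $R_1\cup R_2\subseteq R\subseteq R_3\cap R_4$. If $\wh\beta$ is close enough to $x$, then $\beta\in S_1$ and $\sigma\beta\in S_2$. Since $R$ is closed, this gives $\alpha\in R$. If $\wh\gamma$ is close enough to $y$, then $\gamma\in S_3$ and $\sigma\gamma\in S_4$. Since $\Phi^+\setminus R$ is closed, this gives $\alpha\notin R$. Hence $R_1$ and $R_2$ have no join.
\end{proof}

\end{document}
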